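\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\I}{\mathbf{I}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title[An explicit criterion for solutions in Lebesgue spaces]
{An explicit criterion for $L^r$ solutions to quasilinear equations
with sub-natural growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the measures $\sigma\ge0$ for which the equation
\[
-\Delta_p u=\sigma u^q\quad\text{in}\;\;\R^n,\qquad 0<q<p-1,
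\]
has a positive solution $u\in L^r(\R^n)$. The criterion is the convergence of a series whose terms are computed from the masses of dyadic cubes by an elementary recursion. The recursion evaluates, up to constant factors, the embedding constants on which the previously known criterion depends.

We show that no finite nesting of local sums and integrals of Wolff type can replace the recursion. We also find the weakest sufficient condition on the distribution of the Wolff potential with respect to $\sigma$. All results hold for the fractional Laplacian as well.
\end{abstract}
\maketitle

\section{Introduction}\label{sect:intro}
We are concerned with the quasilinear problem
\begin{equation}\label{eq:p}
\begin{cases}
-\Delta_p u=\sigma u^q,\quad u>0\quad\text{in}\;\;\R^n,\\
\liminf\limits_{x\to\infty}u(x)=0,
\end{cases}
\end{equation}
where $1<p<\infty$, $0<q<p-1$, and $\sigma\ne0$ belongs to the class $\M^+(\R^n)$ of nonnegative Radon measures. Solutions and supersolutions are $p$-superharmonic functions in $L^q_{loc}(\R^n,d\sigma)$; see \cite{HKM,CV2}.

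The question is how to decide from $\sigma$ whether \eqref{eq:p} has a solution in $L^r(\R^n)$, $0<r<\infty$. By \cite{SV}, there is none unless
\begin{equation}\label{range}
s:=n-p>0\quad\text{and}\quad \tfrac{n(p-1)}{s}<r<\infty,
\end{equation}
which we assume from now on.

For $0<\alpha<\frac np$, let
\[
\W_{\alpha,p}\sigma(x)=\int_0^\infty\left[\frac{\sigma(B(x,t))}{t^{n-\alpha p}}\right]^{\frac1{p-1}}\frac{dt}{t}
\]
be the Wolff potential of $\sigma$. Seesanea and Verbitsky \cite[Theorem 1.1]{SV} proved that a solution $u\in L^r(\R^n)$ exists if
\begin{equation}\label{cond:SV}
\W_{1,p}\sigma\in L^\beta(\R^n,d\sigma),\qquad
\beta=\tfrac{(\gamma+q)(p-1)}{p-1-q},\quad \gamma=\tfrac{rs}{n}-(p-1).
\end{equation}
They also recorded the necessary condition
\begin{equation}\label{cond:nec}
\W_{1,p}\sigma\in L^{\frac{r(p-1)}{p-1-q}}(\R^n).
\end{equation}
Under hypotheses of the form \eqref{cond:SV}, Lorentz estimates of solutions and extensions to equations with measure data were later obtained in \cite{HS,MS}.

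A necessary and sufficient condition was found by Verbitsky \cite{V1}, building on his work with Cao \cite{CV2}. For a Borel set $E$, let $\kappa(E)$ be the least constant in the inequality
\begin{equation}\label{kappa}
\|\W_{1,p}\nu\|_{L^q(E,\,d\sigma)}\le\kappa(E)\,\nu(\R^n)^{\frac1{p-1}},\quad\forall\nu\in\M^+(\R^n).
\end{equation}
Then a solution $u\in L^r(\R^n)$ exists if and only if
\begin{equation}\label{cond:V}
\sum_{Q\in\D^0}|Q|\left[\frac{\kappa(Q)^{\frac{q(p-1)}{p-1-q}}}{\ell(Q)^s}\right]^{\frac r{p-1}}<\infty,
\end{equation}
where $\D^0$ is the standard dyadic lattice and $\ell(Q)$ is the side length of $Q$.

Each term of \eqref{cond:V} is the value of an extremal problem over all measures $\nu$, and the known explicit bounds for it do not match. For $p=2$, Quinn and Verbitsky \cite{QV} placed $\kappa(Q)$ between the norms of the Newtonian potential of $\sigma|_Q$ in $L^{\frac q{1-q}}(Q,d\sigma)$ and in the Lorentz space $L^{\frac q{1-q},q}(Q,d\sigma)$; see also the survey \cite{V2}. For dyadic inequalities of this kind, H\"anninen and Verbitsky \cite{HV} gave characterizations by factorization, together with explicit conditions that are only necessary or only sufficient.

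We will compute $\kappa$, up to constant factors, from the masses of cubes. For $z\in\{0,\frac13\}^n$, consider the dyadic lattice
\[
\D^z=\big\{2^{-j}\big([0,1)^n+m+(-1)^jz\big):\ j\in\Z,\ m\in\Z^n\big\},
\]
and let $\D$ be the union of these $2^n$ lattices. For $Q\in\D^z$, put $\D(Q)=\{R\in\D^z:R\subseteq Q\}$. The symbol $Q'$ always runs over the $2^n$ children of $Q$ in its own lattice.

Fix an integer $N$. Set $k_N(Q)=v_N(Q)=0$ if $\ell(Q)<2^{-N}$ or $\sigma(Q)=0$. For the remaining cubes, pass from children to parents as follows. First form
\begin{equation}\label{rec1}
\bar k=\sum_{Q'}k_N(Q'),\qquad
\bar v=\Big[\sum_{Q'}\frac{\sigma(Q')}{\sigma(Q)}\,v_N(Q')^{\frac q2}\Big]^{\frac2q},
\end{equation}
and then put
\begin{equation}\label{rec2}
\begin{split}
v_N(Q)&=\bar v+\Big[\frac{\bar k}{\ell(Q)^s}\Big]^{\frac1{p-1}}+\Big[\frac{\sigma(Q)}{\ell(Q)^s}\Big]^{\frac1{p-1-q}},\\
k_N(Q)&=\bar k+\sigma(Q)\big[v_N(Q)^q-\bar v^{\,q}\big].
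\end{split}
\end{equation}
Finally, let $k(Q)=\sup_Nk_N(Q)$. Our main result is the following.

\begin{Thm}\label{thm:main}
Let $1<p<n$, $0<q<p-1$, and let $s,r$ be as in \eqref{range}. Problem \eqref{eq:p} has a solution $u\in L^r(\R^n)$ if and only if
\begin{equation}\label{cond:main}
\sum_{Q\in\D}|Q|\left[\frac{k(Q)}{\ell(Q)^s}\right]^{\frac r{p-1}}<\infty.
\end{equation}
For the minimal solution $u$, this sum is comparable to $\|u\|^r_{L^r(\R^n)}$, with constants independent of $\sigma$.
\end{Thm}

We deduce it from \eqref{cond:V} and the next theorem. For $Q,R\in\D$, write $R\sim Q$ if $\ell(R)=\ell(Q)$ and $R\cap Q\neq\emptyset$.

\begin{Thm}\label{thm:kappa}
There is a constant $C$, independent of $\sigma$, such that
\[
C^{-1}k(Q)\le\kappa(Q)^{\frac{q(p-1)}{p-1-q}}\le C\sum_{R\sim Q}k(R),\quad\forall Q\in\D.
\]
In particular, $\kappa(\R^n)<\infty$ if and only if $\sup_{Q\in\D}k(Q)<\infty$.
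\end{Thm}

The embedding constants can thus be removed from the pointwise estimates of \cite{CV2} too.

\begin{Cor}\label{cor:pointwise}
Problem \eqref{eq:p} has a solution if and only if the function
\[
(\W_{1,p}\sigma)^{\frac{p-1}{p-1-q}}+\sum_{Q\in\D}\left[\frac{k(Q)}{\ell(Q)^s}\right]^{\frac1{p-1}}\chi_{3Q}
\]
is not identically infinite. In that case it is pointwise comparable to the minimal solution.
\end{Cor}

If $u$ solves the problem with coefficient $\sigma|_Q$, then $k_N(Q)$ imitates $\int_Qu^q\,d\sigma$, and $v_N(Q)$ imitates a typical value of $u$ on $Q$. The difficulty is to avoid losing a constant factor at each generation of cubes. The mean of order $\frac q2$ in \eqref{rec1} achieves this: it makes $k_N(Q)$ and $\sigma(Q)v_N(Q)^{q/2}$ the exact second and first moments of an auxiliary function (Lemma \ref{lem:moment}). A precedent for such a result is the recursive computation of capacities on trees; see \cite{ARSW} and the references there.

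We next determine how far \eqref{cond:SV} itself can be relaxed. The space $L^\beta(d\sigma)$ may be replaced by the larger Lorentz space $L^{\beta,\beta n/s}(d\sigma)$, and no weaker condition on the distribution of the potential is sufficient.

\begin{Thm}\label{thm:lorentz}
Under the assumptions of Theorem \ref{thm:main}, let $\beta$ be as in \eqref{cond:SV}.
\begin{itemize}
\item[(i)] Problem \eqref{eq:p} has a solution $u\in L^r(\R^n)$ if
\begin{equation}\label{cond:lorentz}
\int_0^\infty\Big[t^\beta\,\sigma(\{\W_{1,p}\sigma>t\})\Big]^{\frac ns}\,\frac{dt}t<\infty.
\end{equation}
\item[(ii)] Let $\psi:(0,\infty)\to[0,\infty)$ be nonincreasing, with $\psi(\infty)=0$ and $\int_0^\infty[t^\beta\psi(t)]^{n/s}\frac{dt}t=\infty$. Then there is a nonnegative $\sigma\in L^1_{loc}(\R^n)$ such that
\[
\psi(Ct)\le\sigma(\{\W_{1,p}\sigma>t\})\le\psi(t/C),\quad\forall t>0,
\]
and \eqref{eq:p} has no solution in $L^r(\R^n)$. Here $C$ does not depend on $\psi$.
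\end{itemize}
\end{Thm}

One would prefer a criterion in closed form, such as a more elaborate version of \eqref{cond:SV} or \eqref{cond:nec}. We show that there is none in the following class. A \emph{Wolff-type expression} $F(Q)\in[0,\infty]$, $Q\in\D$, is obtained from $\sigma(Q)$ and $\ell(Q)$ in finitely many steps of three kinds:
\begin{itemize}
\item[(a)] taking the product of two expressions, a nonzero real power of an expression, or the sum of two expressions of the same degree;
\item[(b)] passing from $F$ to $\sum_{R\in\D(Q)}F(R)$ or $\sup_{R\in\D(Q)}F(R)$;
\item[(c)] passing from $F$ to
\[
\int_Q\Big[\sum_{R\in\D(Q)}F(R)\chi_R\Big]^td\mu\quad\text{or}\quad\int_Q\Big[\sup_{R\in\D(Q)}F(R)\chi_R\Big]^td\mu,
\]
where $t>0$, and $\mu$ is $\sigma$ or Lebesgue measure.
\end{itemize}
The \emph{degree} of $F$ is the pair $(a,b)$ for which $F$ formally scales like $\sigma(Q)^a\ell(Q)^b$. Steps (b) and (c) are allowed whenever the result is finite for $d\sigma=dx$. We set $F(Q)=0$ if $\sigma(Q)=0$, and use the conventions $0\cdot\infty=0$, $1/0=\infty$.

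Conditions of the form $\sup_{Q\in\D}F(Q)<\infty$ include \eqref{cond:SV} and \eqref{cond:nec}, by \eqref{dyadic} below. They also include the variants of \eqref{cond:V} in which local dyadic energies of $\sigma$, iterated any fixed number of times, take the place of $\kappa$.

\begin{Thm}\label{thm:no}
Under the assumptions of Theorem \ref{thm:main}, let finitely many Wolff-type expressions be given. Then there are positive functions $\sigma_1,\sigma_2\in L^1(\R^n)$ with the following properties.
\begin{itemize}
\item[(i)] Problem \eqref{eq:p} has no supersolution at all for $\sigma=\sigma_1$, and has a solution in $L^r(\R^n)$ for $\sigma=\sigma_2$.
\item[(ii)] For each given expression $F$, the condition $\sup_{Q\in\D}F(Q)<\infty$ holds either for both $\sigma_1$ and $\sigma_2$ or for neither.
\end{itemize}
\end{Thm}

\begin{Rem}
Conditions on the distribution of $\W_{1,p}\sigma$ with respect to $\sigma$ do not give a criterion either (Remark \ref{rem:distribution}). We make no claim about closed formulas of other kinds, and we do not treat proper subdomains of $\R^n$.
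\end{Rem}

The proofs apply equally to the integral equation
\begin{equation}\label{eq:int}
u=\W_{\alpha,p}(u^qd\sigma),\quad u>0\quad\text{in}\;\;\R^n,
\end{equation}
with $u\in L^q_{loc}(\R^n,d\sigma)$. For $p=2$, the potential $\W_{\alpha,2}$ is a multiple of the Riesz potential $\I_{2\alpha}$, and \eqref{eq:int} is the fractional Laplace problem $(-\Delta)^\alpha u=\sigma u^q$.

\begin{Thm}\label{thm:frac}
Let $1<p<\infty$, $0<\alpha<\frac np$, $0<q<p-1$, $s=n-\alpha p$, and $\frac{n(p-1)}s<r<\infty$. Then Theorems \ref{thm:main}, \ref{thm:kappa}, \ref{thm:lorentz}, \ref{thm:no} and Corollary \ref{cor:pointwise} hold with $\W_{\alpha,p}$ in place of $\W_{1,p}$, and \eqref{eq:int} in place of \eqref{eq:p}.
\end{Thm}

Sec.~\ref{sect:prelim} collects the known results that we use. In Sec.~\ref{sect:kappa}, we analyze the recursion and prove Theorem \ref{thm:kappa}. The existence results are proved in Sec.~\ref{sect:solutions}, and Theorem \ref{thm:no} in Sec.~\ref{sect:no}.

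\section{Preliminaries}\label{sect:prelim}
We work throughout with the parameters of Theorem \ref{thm:frac}, which is thereby proved along with the other statements. It is understood that $\alpha=1$ whenever \eqref{eq:p} is mentioned. We write
\[
\W=\W_{\alpha,p},\qquad\rho=\tfrac1{p-1},\qquad\theta=q\rho\in(0,1),
\]
and define $\kappa$ by \eqref{kappa} with $\W$ in place of $\W_{1,p}$. Note that $\frac{p-1}{p-1-q}=\frac1{1-\theta}$. Until Sec.~\ref{sect:no}, the constants implicit in $\lesssim$ and $\approx$ depend at most on $n,p,q,r,\alpha$.

\subsection{Wolff potentials}
Wolff potentials are lower semicontinuous. By concavity if $p\ge2$, and by Minkowski's inequality if $p<2$,
\begin{equation}\label{subadd}
\Big[\W\Big(\sum_j\mu_j\Big)\Big]^\eta\le\sum_j(\W\mu_j)^\eta,\qquad\eta=\min(1,p-1).
\end{equation}
We will use the weak maximum principle (see \cite[Sec.~2]{V1}),
\begin{equation}\label{max}
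\sup_{\R^n}\W\mu\le2^{s\rho}\sup_{\operatorname{supp}\mu}\W\mu,
\end{equation}
and the weak-type estimate
\begin{equation}\label{weak}
|\{\W\mu>t\}|\lesssim\big[t^{1-p}\mu(\R^n)\big]^{\frac ns}.
\end{equation}
To see the latter, use $\mu(B(x,t))\lesssim\min(t^nM\mu(x),\mu(\R^n))$, where $M$ is the Hardy--Littlewood maximal operator. This gives $(\W\mu)^{p-1}\lesssim\mu(\R^n)^{1-s/n}(M\mu)^{s/n}$, and $M$ is of weak type $(1,1)$.

We also need Wolff's inequality (\cite{HW}; see \cite[Sec.~1]{V1} for this form): for each $t>\frac{n(p-1)}s$,
\begin{equation}\label{wolff}
\int_{\R^n}(\W\mu)^t\,dx\approx\sum_{Q\in\D^0}|Q|\Big[\frac{\mu(Q)}{\ell(Q)^s}\Big]^{t\rho},
\end{equation}
with constants that also depend on $t$.

The intrinsic potential of \cite{CV2} is
\[
\K\sigma(x)=\int_0^\infty\left[\frac{\kappa(B(x,t))^{\frac q{1-\theta}}}{t^s}\right]^\rho\frac{dt}t.
\]
A supersolution to \eqref{eq:int} is a positive $u\in L^q_{loc}(\R^n,d\sigma)$ with $u\ge\W(u^qd\sigma)$ in $\R^n$.

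\begin{Thm}[\cite{CV1,CV2}]\label{thm:CV}
The following statements hold.
\begin{itemize}
\item[(i)] If $c_0>0$ is small enough, then the sequence defined by $u_0=c_0(\W\sigma)^{\frac1{1-\theta}}$, $u_{j+1}=\W(u_j^qd\sigma)$ is nondecreasing.
\item[(ii)] Every supersolution $u$ to \eqref{eq:p} or \eqref{eq:int} satisfies
\[
u\gtrsim(\W\sigma)^{\frac1{1-\theta}}+\K\sigma.
\]
If the right-hand side is not identically infinite, then there is a minimal solution, and it satisfies the reverse estimate as well.
\end{itemize}
\end{Thm}

\begin{Thm}[\cite{V1}]\label{thm:V}
Each of the problems \eqref{eq:p} and \eqref{eq:int} has a solution in $L^r(\R^n)$ if and only if $\K\sigma\in L^r(\R^n)$. Moreover, $\|\K\sigma\|^r_{L^r(\R^n)}$ is comparable to the sum in \eqref{cond:V}.
\end{Thm}

Consequently, if \eqref{eq:int} has a supersolution in $L^r(\R^n)$, then both problems have solutions in $L^r(\R^n)$. If $\kappa$ is infinite on some bounded set, then $\K\sigma\equiv\infty$, and neither problem has a supersolution.

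\subsection{Dyadic cubes}
On the line, an endpoint of an interval of length $\ell=2^{-j}$ in $\D^0$ is at distance at least $\ell/3$ from every endpoint of an interval of length $\ell$ in $\D^{1/3}$. Applying this to each coordinate, we see that every ball $B(x,\ell/6)$ in $\R^n$ lies in a cube $Q\in\D$ with $\ell(Q)=\ell$. This is the familiar one-third trick. Since also $Q\subset B(x,\sqrt n\,\ell(Q))$ for $x\in Q$, it yields
\begin{equation}\label{dyadic}
\W\nu\approx\sum_{Q\in\D}\ell(Q)^{-s\rho}\,\nu(Q)^\rho\,\chi_Q.
\end{equation}

\section{Embedding constants}\label{sect:kappa}
Fix $Q\in\D$ with $\sigma(Q)>0$, and $N$ with $\ell(Q)\ge2^{-N}$. Consider the finite tree
\[
\T=\{R\in\D(Q):\ \ell(R)\ge2^{-N},\ \sigma(R)>0\}.
\]
In the next two lemmas, $P$ and $R$ range over $\T$, and $\langle f\rangle_R$ denotes the $\sigma$-average of $f$ over $R$. Given numbers $a_R\ge0$, define recursively
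\begin{equation}\label{rec-gen}
\begin{aligned}
\bar v_R&=\Big[\sum_{R'}\frac{\sigma(R')}{\sigma(R)}v_{R'}^{q/2}\Big]^{2/q},&\quad v_R&=\bar v_R+a_R,\\
\bar k_R&=\sum_{R'}k_{R'},&\quad k_R&=\bar k_R+\sigma(R)(v_R^q-\bar v_R^{\,q}),
\end{aligned}
\end{equation}
where $v_{R'}=k_{R'}=0$ if $R'\notin\T$.

The first lemma is related to the equivalent norms on discrete Littlewood--Paley spaces in \cite{COV} and \cite[Sec.~3]{V1}. Those norms use averages of $\sum_{P\subseteq R}a_P\chi_P$, which we replace by the recursively computed numbers $v_R$.

\begin{Lem}\label{lem:moment}
For every $R\in\T$, we have $\sigma(R)v_R^q\le k_R$, $\sigma(R)\bar v_R^{\,q}\le\bar k_R$, and
\begin{equation}\label{moment}
k_R\approx\int_R\Big(\sum_{P\subseteq R}a_P\chi_P\Big)^qd\sigma,
\end{equation}
with constants that depend only on $q$.
\end{Lem}

\begin{proof}
Let $\varepsilon=\frac q2$ and $b_R=v_R^\varepsilon-\bar v_R^{\,\varepsilon}\ge0$, and put
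\[
S_R=\sum_{P\subseteq R}a_P\chi_P,\qquad T_R=\sum_{P\subseteq R}b_P\chi_P.
\]
We claim that
\begin{equation}\label{exact}
\langle T_R\rangle_R=v_R^\varepsilon,\qquad\int_RT_R^2\,d\sigma=k_R.
\end{equation}
Indeed, $T_R=b_R+\sum_{R'}T_{R'}$ on $R$. If \eqref{exact} holds for the children of $R$ in $\T$, then $\langle T_R\rangle_R=b_R+\bar v_R^{\,\varepsilon}=v_R^\varepsilon$, and
\[
\int_RT_R^2\,d\sigma=\sigma(R)\big(b_R^2+2b_R\bar v_R^{\,\varepsilon}\big)+\bar k_R=k_R.
\]
By \eqref{exact} and the Cauchy--Schwarz inequality, $\sigma(R)v_R^q\le k_R$. In view of \eqref{rec-gen}, this is the same as $\sigma(R)\bar v_R^{\,q}\le\bar k_R$.

It suffices to prove \eqref{moment} for $R=Q$. Write $S=S_Q$, $T=T_Q$ and $V=\max_Rv_R\chi_R$. All integrals below are over $Q$ with respect to $\sigma$. By \eqref{exact}, $V^\varepsilon$ is bounded by the dyadic maximal function of $T$, so Doob's inequality gives $\int V^q\le4\int T^2$. On the other hand,
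\[
\int T^2=\sum_R\sigma(R)(v_R^{2\varepsilon}-\bar v_R^{\,2\varepsilon})\le2\sum_R\sigma(R)b_Rv_R^\varepsilon\le2\int TV^\varepsilon,
\]
whence $\int T^2\le4\int V^q$. Thus
\begin{equation}\label{TV}
k_Q=\int T^2\approx\int V^q.
\end{equation}

Suppose first that $q\le2$. By concavity, $a_R\le\varepsilon^{-1}b_Rv_R^{1-\varepsilon}$, so that $S\le\varepsilon^{-1}TV^{1-\varepsilon}$. H\"older's inequality and \eqref{TV} give
\[
\int S^q\lesssim\Big(\int T^2\Big)^\varepsilon\Big(\int V^q\Big)^{1-\varepsilon}\approx k_Q.
\]
For the converse, the reverse Minkowski inequality and induction show that
\[
\langle S_R^\varepsilon\rangle_R^{1/\varepsilon}\ge a_R+\langle(S_R-a_R)^\varepsilon\rangle_R^{1/\varepsilon}\ge a_R+\bar v_R=v_R.
\]
Hence $V^\varepsilon$ is bounded by the dyadic maximal function of $S^\varepsilon$, and $\int V^q\le4\int S^q$.

Now suppose that $q>2$. By convexity, $b_R\le\varepsilon a_Rv_R^{\varepsilon-1}$, so that $T\le\varepsilon SV^{\varepsilon-1}$ and
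\[
\int T^2\lesssim\Big(\int S^q\Big)^{\frac2q}\Big(\int V^q\Big)^{1-\frac2q}.
\]
By \eqref{TV}, this means that $k_Q\lesssim\int S^q$. For the converse, Jensen's inequality and induction give $\langle S_R\rangle_R\le v_R$. We finish with Garsia's argument \cite{G}. Let $A_R=\sum_{P\supseteq R}a_P$ and $c_R=A_R^{q-1}-(A_R-a_R)^{q-1}$. Then $\sum_{P\supseteq R}c_P=A_R^{q-1}$, $\sum_Pc_P\chi_P=S^{q-1}$, and
\[
S^q\le q\sum_Ra_RA_R^{q-1}\chi_R=q\sum_Pc_PS_P.
\]
Therefore $\int S^q\le q\sum_Pc_P\,\sigma(P)v_P\le q\int S^{q-1}V$. By H\"older's inequality, $\int S^q\le q^q\int V^q\approx k_Q$.
\end{proof}

We now let $a_R$ depend on the values already computed. The result evaluates the best constant in a dyadic inequality with arbitrary coefficients.

\begin{Lem}\label{lem:dyadic}
Let $\lambda_R>0$, $R\in\T$, and run the recursion \eqref{rec-gen} with
\[
a_R=\lambda_R\big(\bar k_R^{\,\rho}+g_R^\rho\big),\qquad g_R=\big[\sigma(R)\lambda_R^q\big]^{\frac1{1-\theta}}.
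\]
Then $k_R\ge g_R$, and, with constants that depend only on $p$ and $q$,
\[
k_Q^{1-\theta}\approx\Lambda:=\sup_{\nu(Q)\le1}\int_Q\Big(\sum_{R\in\T}\lambda_R\,\nu(R)^\rho\chi_R\Big)^qd\sigma,
\]
where $\nu\in\M^+(\R^n)$.
\end{Lem}

\begin{proof}
Put $h_R=\max(\bar k_R,g_R)$, so that $\lambda_Rh_R^\rho\le a_R\le2\lambda_Rh_R^\rho$. Since $\sigma(R)\lambda_R^q=g_R^{1-\theta}$, we have $g_R\le\sigma(R)a_R^q\le2^qh_R$. Clearly $k_R\ge\bar k_R$, and Lemma \ref{lem:moment} gives
\[
k_R\ge\sigma(R)v_R^q\ge g_R,\qquad k_R\le\bar k_R+2^q\sigma(R)\big(\bar v_R^{\,q}+a_R^q\big)\lesssim h_R.
\]
Hence $k_R\approx h_R>0$ and $a_R\approx\lambda_Rk_R^\rho$. By \eqref{moment}, for all $P\in\T$,
\begin{equation}\label{self}
k_P\approx\int_PU_P^q\,d\sigma,\qquad U_P=\sum_{R\subseteq P}\lambda_Rk_R^\rho\chi_R.
\end{equation}

Pick points $x_R\in R$, and let $\nu=\sum_R(k_R-\bar k_R)\delta_{x_R}$. Then $\nu(Q)=k_Q$, and $\nu(R)\ge k_R$ for all $R$. By \eqref{self} and homogeneity, $k_Q\lesssim\Lambda k_Q^\theta$.

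For the reverse estimate, we use a stopping-time form of the maximal function argument in \cite[Sec.~4]{CV2}. Let $\nu$ be any measure with $\nu(Q)\le k_Q$. Put $\mathcal P_0=\{Q\}$. For $j\ge1$, let $\mathcal P_j$ consist of the maximal cubes $P\in\T$ with $\nu(P)>2^jk_P$. The cubes in each $\mathcal P_j$ are disjoint, and so
\[
\sum_{P\in\mathcal P_j}k_P\le2^{-j}k_Q.
\]
Given $R$, let $j\ge0$ be the least integer with $\nu(R)\le2^{j+1}k_R$. Then $R$ lies in a cube of $\mathcal P_j$. It follows that
\[
\sum_R\lambda_R\nu(R)^\rho\chi_R\le\sum_{j\ge0}f_j,\qquad f_j=2^{(j+1)\rho}\sum_{P\in\mathcal P_j}U_P.
\]
By \eqref{self}, $\int f_j^q\,d\sigma\lesssim2^{-j(1-\theta)}k_Q$. We sum over $j$, using subadditivity of $t^q$ if $q\le1$ and Minkowski's inequality if $q>1$. This gives $\int(\sum_jf_j)^qd\sigma\lesssim k_Q$, and hence $\Lambda k_Q^\theta\lesssim k_Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kappa}]
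For $\lambda_R=\ell(R)^{-s\rho}$, we have
\begin{equation}\label{g}
\frac{g_R}{\ell(R)^s}=\Big[\frac{\sigma(R)}{\ell(R)^s}\Big]^{\frac1{1-\theta}},
\end{equation}
and the recursion of Lemma \ref{lem:dyadic} is precisely \eqref{rec1}--\eqref{rec2}. Taking the supremum over $N$, we obtain by monotone convergence
\begin{equation}\label{kLambda}
k(Q)^{1-\theta}\approx\Lambda(Q):=\sup_{\nu(Q)\le1}\int_Q\Big(\sum_{R\in\D(Q)}\lambda_R\nu(R)^\rho\chi_R\Big)^qd\sigma
\end{equation}
for all $Q\in\D$. Both sides vanish if $\sigma(Q)=0$. Applying \eqref{dyadic} to $\nu|_Q$ gives $\Lambda(Q)\lesssim\kappa(Q)^q$, which is the lower estimate.

Now let $\nu(\R^n)\le1$. The cubes of side length greater than $\ell(Q)$ contribute at most $C\lambda_Q$ to the sum in \eqref{dyadic}. Hence, on $Q$,
\[
\W\nu\lesssim\sum_{R\sim Q}\Big[\lambda_R\chi_R+\sum_{P\in\D(R)}\lambda_P\nu(P)^\rho\chi_P\Big].
\]
Testing \eqref{kLambda} with a probability measure on $R$ shows that $\sigma(R)\lambda_R^q\le\Lambda(R)$. There are at most $4^n$ cubes $R\sim Q$. Therefore $\kappa(Q)^q\lesssim\sum_{R\sim Q}\Lambda(R)$, and the upper estimate follows.

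Finally, $\kappa(\R^n)=\sup_{Q\in\D}\kappa(Q)$, because every ball lies in a cube of $\D$.
\end{proof}

\section{Solutions to problems \eqref{eq:p} and \eqref{eq:int}}\label{sect:solutions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Sigma$ and $\Sigma_0$ be the sums in \eqref{cond:main} and \eqref{cond:V}. The upper estimate of Theorem \ref{thm:kappa} gives $\Sigma_0\lesssim\Sigma$. The set function $\kappa^q$ is monotone and subadditive, so the lower estimate gives
\[
k(R)\lesssim\sum_{Q\in\D^0,\ Q\sim R}\kappa(Q)^{\frac q{1-\theta}},\quad R\in\D.
\]
Thus $\Sigma\approx\Sigma_0$, and the criterion follows from Theorem \ref{thm:V}.

The same theorem shows that $\|\K\sigma\|_{L^r}^r\approx\Sigma$. By \eqref{wolff}, \eqref{g} and the inequality $k(Q)\ge g_Q$, we also have $\int(\W\sigma)^{\frac r{1-\theta}}dx\lesssim\Sigma$. The norm estimate now follows from Theorem \ref{thm:CV}(ii).
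\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pointwise}]
Let $x\in\R^n$ and $\ell=2^{-j}$. The ball $B(x,\ell/6)$ lies in some $Q\in\D$ with $\ell(Q)=\ell$, and $x\in3R$ whenever $R\sim Q$. Conversely, if $\ell(R)=\ell$ and $x\in3R$, then $R\subset B(x,3\sqrt n\,\ell)$. By Theorem \ref{thm:kappa},
\[
\kappa(B(x,\ell/6))^{\frac q{1-\theta}}\lesssim\sum_{\ell(R)=\ell}k(R)\chi_{3R}(x)\lesssim\kappa(B(x,3\sqrt n\,\ell))^{\frac q{1-\theta}}.
\]
The middle sum has a bounded number of nonzero terms. Summing over the scales, we obtain $\K\sigma\approx\sum_{R\in\D}[k(R)\ell(R)^{-s}]^\rho\chi_{3R}$. It remains to apply Theorem \ref{thm:CV}(ii).
\end{proof}

In the next proof, we run the iteration of \cite[Sec.~3]{SV} in a Lorentz space. The gain comes from an estimate of level sets, which replaces the two-weight inequalities used there.

\begin{proof}[Proof of Theorem \ref{thm:lorentz}]
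(i) Let $X=L^{\gamma+q,(\gamma+q)n/s}(\R^n,d\sigma)$, and let $u_j$ be the sequence of Theorem \ref{thm:CV}(i). Condition \eqref{cond:lorentz} says that $u_0\in X$. If $M_\sigma$ is the centered maximal operator with respect to $\sigma$, then
\[
u_{j+1}\le(M_\sigma u_j^q)^\rho\,\W\sigma=C\big[(M_\sigma u_j^q)^{1/q}\big]^\theta u_0^{1-\theta}.
\]
The operator $M_\sigma$ is of weak type $(1,1)$ and is bounded on $L^\infty(d\sigma)$. Since $\frac{\gamma+q}q>1$, interpolation gives $\|(M_\sigma f^q)^{1/q}\|_X\lesssim\|f\|_X$ for $f\ge0$. By H\"older's inequality in Lorentz spaces,
\[
\|u_{j+1}\|_X\le C\|u_j\|_X^\theta\|u_0\|_X^{1-\theta}.
\]
Thus $\sup_j\|u_j\|_X<\infty$. By monotone convergence, $u=\lim u_j$ belongs to $X\subset L^q_{loc}(\R^n,d\sigma)$ and satisfies $u=\W\omega$, where $d\omega=u^qd\sigma$.

For $t>0$, split $\omega$ into its restrictions $\omega'$ to the closed set $\{u\le t\}$ and $\omega''$ to $\{u>t\}$. By \eqref{max}, $\W\omega'\le2^{s\rho}t$ everywhere. Hence $\{u>Ct\}\subset\{\W\omega''>t\}$ by \eqref{subadd}, and \eqref{weak} gives
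\[
|\{u>Ct\}|\lesssim\big[t^{1-p}\omega(\{u>t\})\big]^{\frac ns}.
\]
Put $e_i=2^{i(\gamma+q)}\sigma(\{u>2^i\})$. Recalling that $\gamma=\frac{rs}n-(p-1)>0$, we obtain by Young's inequality
\[
\int_{\R^n}u^rdx\lesssim\sum_{j\in\Z}\big[2^{j\gamma}\omega(\{u>2^j\})\big]^{\frac ns}
\lesssim\sum_{j\in\Z}\Big[\sum_{i\ge j}2^{(j-i)\gamma}e_i\Big]^{\frac ns}\lesssim\sum_{i\in\Z}e_i^{\frac ns}.
\]
The last sum is finite because $u\in X$. So \eqref{eq:int} has a solution in $L^r(\R^n)$, and by Theorem \ref{thm:V} so does \eqref{eq:p}.

(ii) Let $m_j=\psi(2^j)-\psi(2^{j+1})$, $j\in\Z$. Since $\psi(2^j)=\sum_{i\ge j}m_i$, Young's inequality shows that $\sum_j(2^{j\beta}m_j)^{n/s}=\infty$. For $m_j>0$, define $t_j$ by $(m_jt_j^{-s})^\rho=2^j$. Let $\mu_j$ be the mass $m_j$ spread uniformly over a ball $B_j$ of radius $t_j$. Then $\W\mu_j\approx2^j$ on $B_j$, and $\W\mu_j$ vanishes at infinity.

Enumerate these indices as $j_1,j_2,\dots$, and choose the centers one after another. We can make the balls disjoint, with $B_{j_i}$ outside $B(0,i)$, and so far apart that
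\[
(\W\mu_{j_i})^\eta\le2^{-i}\,2^{j_l\eta}\quad\text{on}\;\;B_{j_l},\quad\forall i\ne l.
\]
By \eqref{subadd}, $\sigma=\sum_j\mu_j$ satisfies $\W\sigma\approx2^j$ on $B_j$. This gives the stated bounds for the distribution function. Moreover, since $\frac{rs}{n(1-\theta)}-(p-1)=\beta$,
\[
\int_{\R^n}(\W\sigma)^{\frac r{1-\theta}}dx\gtrsim\sum_j2^{\frac{jr}{1-\theta}}t_j^n=\sum_j(2^{j\beta}m_j)^{\frac ns}=\infty.
\]
By Theorem \ref{thm:CV}(ii), there is no solution in $L^r(\R^n)$.
\end{proof}

\section{Wolff-type expressions}\label{sect:no}
We prove Theorem \ref{thm:no} by constructing two weights that are singular on a Cantor set and differ by an iterated logarithm. As with the classical logarithmic convergence tests, each summation in an expression can detect only one more logarithm.

Let $\mathcal F$ be the finite family that consists of the given expressions $F$, all expressions used to build them, and the expressions $F^*(Q)=\sup_{R\in\D(Q)}F(R)$ whenever this step is allowed. Choose $J$ so that every member of $\mathcal F$ is built in at most $J$ steps. Next choose $D\in(0,s)$ with
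\begin{equation}\label{D}
(s-D)r\rho<n-s,
\end{equation}
and put $\zeta=D+(s-D)\theta\in(D,s)$. The quantity $a\zeta+b$ is affine in $D$ with slope $a(1-\theta)$. By avoiding finitely many values of $D$, we may therefore assume that the degree $(a,b)$ of each member of $\mathcal F$ satisfies
\begin{equation}\label{generic}
a\zeta+b=0\ \Longrightarrow\ a=0,\qquad a\zeta+b=D\ \Longrightarrow\ a=\tfrac1{1-\theta}.
\end{equation}
In this section, implicit constants may also depend on $\mathcal F$ and on these choices.

\subsection{The weights}
Fix an integer $m_0\ge\frac{3n}{n-D}$, and split binary expansions into blocks of $m_0$ digits. Let $Y\subset[0,1]$ consist of the numbers whose $j$-th block, for each $j\ge0$, begins with $01$, continues with
\[
\lfloor(j+1)m_0D/n\rfloor-\lfloor jm_0D/n\rfloor
\]
arbitrary digits, and is completed by zeros. Put $E=\frac13Y^n$, and let $\delta(x)=\dist(x,E)$.

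Among the first $j$ digits, $jD/n+O(1)$ are arbitrary. Choosing them by independent fair coin tosses gives a probability measure $\nu$ on $E$ with $\nu(B(x,t))\approx t^D$ for $x\in E$, $0<t\le1$. Any $m_0+1$ consecutive digits contain both $0$ and $1$, so $\dist(2^jy,\Z)\ge2^{-m_0-1}$ for $y\in Y$, $j\ge0$. The faces of the cubes of side length $2^{-j}$ lie on coordinate hyperplanes at positions in $\frac132^{-j}\Z$. Hence
\begin{equation}\label{sep}
\dist(E,\partial Q)\gtrsim\ell(Q),\quad\forall Q\in\D,\ \ell(Q)\le1.
\end{equation}

A cube $Q\in\D$ with $\ell(Q)=2^{-i}\le1$ is said to be of level $i$. We call it \emph{inner} if it meets $E$, and \emph{outer} otherwise. A \emph{Whitney cube} is an outer cube with an inner parent. From \eqref{sep} we obtain the following facts.
\begin{itemize}
\item[(E1)] On each outer cube, $\delta$ is comparable to a constant. On a Whitney cube of level $l$, we have $\delta\approx2^{-l}$.
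\item[(E2)] Let $Q$ be inner, of level $i$. Then $\nu(Q)\approx2^{-iD}$. Hence, for $l\ge i$, the family $\D(Q)$ contains $\approx2^{D(l-i)}$ inner cubes and $\lesssim2^{D(l-i)}$ Whitney cubes of level $l$. The Whitney cubes in $\D(Q)$ partition $Q\setminus E$, and $|E|=0$.
\item[(E3)] At a corner of each inner cube $R$ there is a Whitney cube $R^*\in\D(R)$ with $\ell(R^*)\approx\ell(R)$. The map $R\mapsto R^*$ has bounded multiplicity.
\end{itemize}

For $t\ge0$, let $L_0(t)=1+t$ and $L_{j+1}=1+\log L_j$. For $\tau=1,2$, define
\[
h_\tau=\frac1{L_0L_1\cdots L_JL_{J+1}^\tau},\qquad
\sigma_\tau=\begin{cases}\delta^{\zeta-n}\,h_\tau(\log_2\frac1\delta),&0<\delta\le1,\\ \delta^{-n-1},&\delta>1.\end{cases}
\]
Then $\sum_lh_1(l)=\infty$ and $\sum_lh_2(l)<\infty$. Since $\zeta>D$, properties (E1)--(E3) give
\begin{equation}\label{mass}
\sigma_\tau(Q)\approx2^{-i\zeta}h_\tau(i)
\end{equation}
for all inner and Whitney cubes of level $i$. In particular, $\sigma_\tau\in L^1(\R^n)$.

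\begin{Lem}\label{lem:weights}
The weights $\sigma_1,\sigma_2$ satisfy statement {\rm(i)} of Theorem \ref{thm:no}.
\end{Lem}

\begin{proof}
Since $D<s$, we have $\W\nu\approx[\min(\delta^D,1)\,\delta^{-s}]^\rho$ outside $E$, and $\W\nu=\infty$ on $E$. Thus the density of $\omega_\tau=(\W\nu)^q\sigma_\tau$ is comparable to $\delta^{D-n}h_\tau(\log_2\frac1\delta)$ where $\delta\le1$, and is $\lesssim\delta^{-n-1}$ elsewhere. For an inner cube $Q$ of level $i$, it follows that
\[
\omega_\tau(Q)\approx2^{-iD}\sum_{l\ge i}h_\tau(l).
\]
For $\tau=1$ this is infinite. Hence $\kappa(Q)=\infty$, and there is no supersolution.

For $\tau=2$, the measure $\omega_2$ is finite. Using \eqref{sep}, we obtain for $x\notin E$
\[
\omega_2(B(x,t))\lesssim\begin{cases}\min(t^D,1),&t\ge\delta(x)/2,\\ (t/\delta(x))^n\min(\delta(x)^D,1),&t<\delta(x)/2.\end{cases}
\]
Therefore $\W\omega_2\le C\,\W\nu$. For a large constant $A$, the function $u=A\,\W\nu$ satisfies $\W(u^qd\sigma_2)=A^\theta\,\W\omega_2\le u$, so it is a supersolution to \eqref{eq:int}. Finally,
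\[
\int_{\R^n}(\W\nu)^rdx\lesssim\sum_{l\ge0}2^{-l(n-D)}2^{l(s-D)r\rho}+\int_{\{\delta>1\}}\delta^{-sr\rho}\,dx<\infty,
\]
by \eqref{D} and because $sr\rho>n$. The observation after Theorem \ref{thm:V} completes the proof.
\end{proof}

\subsection{Evaluation of the expressions}
A \emph{monomial of order $m$} is a product of real powers of $L_0,\dots,L_{m-1}$; for $m=0$ it is the constant $1$. The maximum of two monomials is comparable to one of them.

We will use a standard consequence of the integral test. Let $y=\prod_jL_j^{-\xi_j}$ be a monomial, and let $j_0$ be the first index with $\xi_{j_0}\ne1$. Then
\begin{equation}\label{tail}
\sum_{l\ge i}y(l)\approx\begin{cases}y(i)\,L_0(i)\cdots L_{j_0}(i),&\xi_{j_0}>1,\\ \infty,&\xi_{j_0}<1.\end{cases}
\end{equation}

\begin{Lem}\label{lem:expr}
Let $F\in\mathcal F$ have degree $(a,b)$ and be built in $m\le J$ steps. There is a function $G$, independent of $\tau$, which is identically $0$, identically $\infty$, or a monomial of order $m$, such that for $\sigma=\sigma_\tau$
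\[
F(Q)\approx\sigma(Q)^a\ell(Q)^b\times\begin{cases}1,&Q\text{ outer},\\ G(i),&Q\text{ inner, of level }i.\end{cases}
\]
Moreover, the values of $F(Q)$ for $\sigma_1$ and $\sigma_2$ are comparable, uniformly over the cubes with $\ell(Q)\ge1$.
\end{Lem}

\begin{proof}
We use induction on $m$. The assertions hold for $\sigma(Q)$ and $\ell(Q)$, and are preserved by the steps (a). Suppose that they hold for $F$, and that $\tilde F\in\mathcal F$ arises from $F$ by a step (b) or (c).

On an outer cube $P$, the density $\sigma_\tau$ is comparable to a constant, and all subcubes of $P$ are outer. Hence $F(R)\approx F(P)[\ell(R)/\ell(P)]^{na+b}$ for $R\in\D(P)$. The step is allowed, so the sum or supremum over $\D(P)$ that occurs in it is comparable to its first term $F(P)$. This proves the assertion for $\tilde F$ on outer cubes.

Let $Q$ be inner, of level $i$. If $G\equiv\infty$, then $\tilde F(Q)=\infty$. Otherwise let $G_+$ be a monomial of order $m$ comparable to $\max(G,1)$, and put
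\[
H_l=2^{-l(a\zeta+b)}h_\tau(l)^aG_+(l).
\]
By \eqref{mass}, $F(R)\lesssim H_l$ for inner and Whitney cubes of level $l$, and $F(R)+F(R^*)\approx H_l$ for inner ones.

\emph{Sums.} By (E2), (E3) and the case of outer cubes,
\begin{equation}\label{series}
\sum_{R\in\D(Q)}F(R)\approx\sum_{l\ge i}2^{D(l-i)}H_l.
\end{equation}
This is comparable to $H_i$ if $a\zeta+b>D$, and is infinite if $a\zeta+b<D$. If $a\zeta+b=D$, then $a=\frac1{1-\theta}\ne1$ by \eqref{generic}, and we apply \eqref{tail} to $y=h_\tau^aG_+$. Since $G_+$ does not involve $L_m$, we have $\xi_m=a\neq1$. Hence $j_0\le m\le J$, and neither $j_0$ nor $\xi_{j_0}$ depends on $\tau$. So either \eqref{series} is infinite for both weights, or it is comparable to $H_iL_0(i)\cdots L_{j_0}(i)$ for both. In each case, the assertion holds with $m+1$ in place of $m$.

\emph{Suprema.} Similarly, $\sup_{R\in\D(Q)}F(R)\approx\sup_{l\ge i}H_l$. This is comparable to $H_i$ if $a\zeta+b>0$, and is infinite if $a\zeta+b<0$. If $a\zeta+b=0$, then $a=b=0$ by \eqref{generic}. In that case $H_l=G_+(l)$ does not depend on $\tau$, and is either identically $1$ or unbounded.

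\emph{Integrals.} Put $\mu_l=2^{-l\zeta}h_\tau(l)$ if $\mu=\sigma$, and $\mu_l=2^{-ln}$ if $\mu$ is Lebesgue measure. On a Whitney cube of level $l$, the integrand in (c) is $\lesssim(H_i+\dots+H_l)^t$. If $R$ is inner, of level $l$, then the integrand is $\gtrsim H_l^t$ on $R^*$. Thus, with $w_l=2^{D(l-i)}\mu_l$,
\[
\sum_{l\ge i}w_lH_l^t\lesssim\tilde F(Q)\lesssim\sum_{l\ge i}w_l\Big(\sum_{j=i}^lH_j\Big)^t.
\]
For $\varepsilon=\zeta-D>0$, we have $w_l\le2^{-\varepsilon(l-j)}w_j$ when $l\ge j$, and
\[
\Big(\sum_{j=i}^lH_j\Big)^t\lesssim\sum_{j=i}^l2^{\varepsilon(l-j)/2}H_j^t.
\]
Changing the order of summation, we find that $\tilde F(Q)\approx\sum_{l\ge i}2^{D(l-i)}\mu_lH_l^t$. This is the series in \eqref{series}, with the degree of $\tilde F$ in place of $(a,b)$ and $G_+^t$ in place of $G_+$. It has already been evaluated.

It remains to consider large cubes. For unit cubes $P$, we have $\sigma_1(P)\approx\sigma_2(P)$, so the two values of $\tilde F(P)$ are comparable by the above. If $\ell(Q)>1$, split $Q$ into its unit subcubes $P$. In a step (b), $\tilde F(Q)$ is the sum or maximum of the numbers $\tilde F(P)$ and of the numbers $F(R)$ with $R\in\D(Q)$, $\ell(R)>1$. In a step (c),
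\[
\tilde F(Q)\approx\sum_P\big[\tilde F(P)+\mu(P)Z_P^t\big],
\]
where $Z_P$ is the sum or maximum of $F(R)$ over $R\in\D(Q)$, $R\supsetneq P$. All these terms are comparable for the two weights.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Statement (i) is Lemma \ref{lem:weights}. Let $F$ be one of the given expressions, of degree $(a,b)$. If $na+b<0$, then for both weights $F$ is unbounded on the subcubes of any outer cube. If $na+b\ge0$, then $F^*\in\mathcal F$ and
\[
\sup_{Q\in\D}F(Q)=\sup_{\ell(Q)\ge1}F^*(Q).
\]
By Lemma \ref{lem:expr}, the values of the right-hand side for $\sigma_1$ and $\sigma_2$ are comparable.
\end{proof}

\begin{Rem}\label{rem:distribution}
The weight $\sigma_2$ violates \eqref{cond:lorentz}, and hence \eqref{cond:SV}. Indeed, consider the union of the cubes $R^*$ over the inner cubes $R\in\D^0$ of level $l$. Its $\sigma_2$-measure is comparable to $2^{-l(\zeta-D)}h_2(l)$, and $\W\sigma_2\gtrsim[2^{l(s-\zeta)}h_2(l)]^\rho$ there. At the corresponding height $t$,
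\[
t^\beta\sigma_2(\{\W\sigma_2>t\})\gtrsim2^{l(s-D)\rho\gamma}\,h_2(l)^{1+\rho\beta}\to\infty.
\]
Now apply Theorem \ref{thm:lorentz}(ii) with $\psi(t)=\sigma_2(\{\W\sigma_2>t\})$. It gives a weight with the same distribution function, up to bounded dilations of $t$, for which there is no solution in $L^r(\R^n)$. Thus no condition on this distribution function that is stable under such dilations is both necessary and sufficient.
\end{Rem}

\end{document}
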